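# Convex and thin optimal domains for the $p$-Laplacian from one homothety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briani, Buttazzo and Prinari proved two theorems on products of the principal eigenvalue and the torsional rigidity of the $p$-Laplacian. One gives sharp bounds on thin domains, and the other gives the existence of optimal convex domains. We deduce both, for all $p$ and in all dimensions, from one elementary estimate on the mean of a concave function. The sharp thin-domain bound is this estimate applied to a coordinate function.

## 1. The theorems

Fix $d\ge2$ and $1<p<\infty$, and put $p'=p/(p-1)$. Let $B_r$ be the open ball of radius $r$ about the origin, and let $\omega_k$ be the volume of the unit ball of $\mathbb R^k$. For a nonempty open set $\Omega\subset\mathbb R^d$ of finite measure, define

$$
\lambda(\Omega)=\inf_u\frac{\int|\nabla u|^p}{\int|u|^p},\qquad
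T(\Omega)=\sup_u\frac{\left(\int|u|\right)^p}{\int|\nabla u|^p},\qquad
F_q(\Omega)=\frac{\lambda(\Omega)\,T(\Omega)^q}{|\Omega|^{q(p-1)+p(q-1)/d}} .
$$

Here $u$ ranges over the nonzero functions in $C_c^\infty(\Omega)$, or equivalently in $W_0^{1,p}(\Omega)$. Both $\lambda$ and $T$ are monotone under inclusion and homogeneous under dilation. The functionals $F_q$ and

$$\tau(\Omega)=T(\Omega)/|\Omega|^{p-1+p/d}$$

are invariant under translations and dilations.

A *thin domain* is described by an open base $A\subset\mathbb R^{d-1}$ of finite measure and a bounded measurable thickness $h\ge0$ on $A$, with $H=\|h\|_\infty>0$. As in [1], put

$$
F_1(A,h)=\gamma_p\left(\frac{\int_A h^{p'+1}}{H^{p'}\int_A h}\right)^{p-1},\qquad
\gamma_p=\frac{(\pi_p/2)^p}{(p'+1)^{p-1}},\qquad
\pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)} .
$$

For real $a$ we write $\binom ak=a(a-1)\cdots(a-k+1)/k!$.

**Theorem A** ([1, Theorem 4.4]). *Every thin domain satisfies $F_1(A,h)\le\gamma_p$, with equality when $h$ is constant. If $A$ is bounded and convex and $h$ is concave, then*

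$$F_1(A,h)\ge\gamma_p\,d^{p-1}\binom{d+p'}{d-1}^{1-p},$$

*with equality when $A$ is the unit ball and $h(x)=1-|x|$.*

Let $\mathcal K$ be the class of nonempty bounded open convex subsets of $\mathbb R^d$. Put $m_q=\inf_{\mathcal K}F_q$ and $M_q=\sup_{\mathcal K}F_q$.

**Theorem B** ([1, Theorem 3.5]). *If $q<1$, then $m_q$ is attained and $m_q\ge m_1\,\tau(B_1)^{q-1}$. If $q>1$, then $M_q$ is attained and $M_q\le M_1\,\tau(B_1)^{q-1}$.*

These are the two original results stated as theorems in [1], and we prove both in full.

### Previous proofs

For $p=2$, both theorems are due to van den Berg, Buttazzo and Pratelli [2, Sections 4 and 5]. Their proof of the thin-domain bound, which also identifies the equality cases, treats radial profiles in seven steps and then passes to general profiles. Related results on thinning convex sets are in [3]. For $p=d=2$, a recent preprint of Deng [9] extends the bounds of Theorem A to all convex domains, by a much longer argument.

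For general $p$, the simplest proofs I know are those of [1].

* For Theorem A, they replace $h$ by its Schwarz rearrangement and use the fact that this preserves concavity, a consequence of the Brunn–Minkowski inequality. They then quote Borell's two-moment inequality [6, Theorem 6.2], which contains the sharp constant.
* For Theorem B, they quote the Hersch–Protter inequality for the $p$-Laplacian (see [7]). They prove a lower bound for $T$ (see also [8]) by boundary integration of the gauge function. They also quote the Hausdorff continuity of $\lambda$ and $T$, and Saint-Venant's inequality.

### What is new

The contribution is the proofs. The statements are known, and the lemma of Section 2 is classical.

* **Theorem A.** The ratio of two moments of $h$ is a *single* moment of the height coordinate on the region under the graph of $h$. One set inclusion then gives the sharp constant. We need no rearrangement, Brunn–Minkowski inequality or Borell inequality. We also avoid the sign-change comparison with a cone by which two-moment inequalities are usually proved.
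* **Theorem B.** We normalize domains at the centroid. The same lemma then replaces both the Hersch–Protter inequality and the boundary computation. No differential equation or theorem on domain continuity is used.

The deepest result we quote is the isoperimetric inequality. It enters only in Section 5, where we prove Saint-Venant's inequality for completeness. An appendix, not needed for either theorem, gives a short derivation of the formula for $F_1(A,h)$.

## 2. The lemma

**Lemma.** *If $K\in\mathcal K$, $f:K\to(0,\infty)$ is concave and $s>0$, then*

$$
\frac1{|K|}\int_K f^s\ \ge\ \binom{d+s}{d}^{-1}\Big(\sup_K f\Big)^s. \tag{1}
$$

*In particular, $\sup f$ is at most $d+1$ times the mean of $f$.*

*Proof.* Let $z\in K$ and $0<t<1$. The set $tz+(1-t)K$ lies in $K$ and has volume $(1-t)^d|K|$. By concavity, $f\ge tf(z)$ on this set. Hence

$$
\int_K\Big(\frac{f}{f(z)}\Big)^s
\ge\int_0^1 st^{s-1}\,\big|\{f\ge tf(z)\}\big|\,dt
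\ge|K|\int_0^1 st^{s-1}(1-t)^d\,dt
=|K|\binom{d+s}{d}^{-1}.
$$

Multiply by $f(z)^s$ and take the supremum over $z$. ∎

This is the easy endpoint case of Berwald's inequality [4], and the homothety argument is folklore.

## 3. Proof of Theorem A

The upper bound follows from $h^{p'+1}\le H^{p'}h$, which is an equality for constant $h$.

For the lower bound, apply (1) with

$$K=\{(x,y):x\in A,\ 0<y<h(x)\}\in\mathcal K,\qquad f(x,y)=y,\qquad s=p'.$$

Here $|K|=\int_Ah$, $\ \sup f=H$ and $(p'+1)\int_Ky^{p'}=\int_Ah^{p'+1}$. So (1) reads

$$
\frac{\int_Ah^{p'+1}}{H^{p'}\int_Ah}\ \ge\ (p'+1)\binom{d+p'}{d}^{-1}=d\binom{d+p'}{d-1}^{-1},
$$

which is the required bound.

If $h=1-|x|$ on the unit ball, then $K$ is a cone of height $1$. Thus $|K\cap\{y\ge t\}|=(1-t)^d|K|$ for $0<t<1$, and (1) is an equality. ∎

## 4. Proof of Theorem B: existence

Call $\Omega\in\mathcal K$ *normalized* if its centroid is $0$ and $\operatorname{dist}(0,\partial\Omega)=1$. By invariance, it suffices to consider such sets.

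**Step 1. Every normalized set satisfies**

$$
(d+1)^{-p}\ \le\ \frac{T(\Omega)}{|\Omega|^{p-1}}\ \le\ \frac1{\lambda(\Omega)}\ \le\ (d+1)^p. \tag{2}
$$

The function $\delta=\operatorname{dist}(\cdot,\partial\Omega)$ belongs to $W_0^{1,p}(\Omega)$, and $|\nabla\delta|\le1$. It is concave on $\Omega$, being the infimum of the distances to the supporting hyperplanes. Since $\delta(0)=1$, the lemma gives $\int_\Omega\delta\ge|\Omega|/(d+1)$. Testing $T$ with $\delta$ proves the first inequality.

The second is Pólya's inequality. It follows at once from Hölder's inequality $(\int|u|)^p\le|\Omega|^{p-1}\int|u|^p$.

For the third, take $e\in\partial\Omega$ with $|e|=1$. A hyperplane supporting $\Omega$ at $e$ also supports $B_1$, so $f(x)=1-x\cdot e$ is positive on $\Omega$. Its mean is $1$, because the centroid is $0$. The lemma gives $f\le d+1$, so $\Omega$ lies in a slab of width $d+1$ perpendicular to $e$. (This is the Minkowski–Radon centroid bound; see [5].) For $u\in C_c^\infty(\Omega)$ and each segment $L$ crossing the slab in direction $e$,

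$$
\int_L|u|^p\le(d+1)\Big(\int_L|\nabla u|\Big)^p\le(d+1)^p\int_L|\nabla u|^p.
$$

Integrating over these segments completes the proof of (2).

**Step 2. Optimizing sequences are bounded.**

Since $F_q=\lambda\cdot(T/|\Omega|^{p-1})^q\cdot|\Omega|^{p(1-q)/d}$, inequality (2) gives

$$
C^{-1}|\Omega|^{p(1-q)/d}\le F_q(\Omega)\le C\,|\Omega|^{p(1-q)/d},
\qquad C=(d+1)^{p(1+|q|)}, \tag{3}
$$

for every normalized $\Omega$. In particular, $0<m_1\le M_1<\infty$.

Let $(\Omega_n)$ be a normalized sequence, minimizing if $q<1$ and maximizing if $q>1$. As the volume tends to infinity, (3) forces $F_q\to\infty$ in the first case and $F_q\to0$ in the second. So the volumes $|\Omega_n|$ are bounded.

If $0\ne x\in\Omega_n$, then $\Omega_n$ contains the cone with apex $x$ and base $B_1\cap x^\perp$. This cone has volume $\omega_{d-1}|x|/d$. Hence $B_1\subset\Omega_n\subset B_R$ for some $R$ independent of $n$.

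**Step 3. Passing to the limit.**

The gauges $j_n(x)=\inf\{t>0:x\in t\Omega_n\}$ are sublinear and satisfy $|x|/R\le j_n(x)\le|x|$. They are therefore $1$-Lipschitz. By Arzelà–Ascoli, a subsequence converges locally uniformly to a sublinear function $j$ with the same bounds. Put $\Omega=\{j<1\}\in\mathcal K$.

Along this subsequence, $j_n/j\to1$ uniformly on the unit sphere. Hence

$$t_n^{-1}\Omega\subset\Omega_n\subset t_n\Omega\qquad\text{for some } t_n\to1 .$$

By monotonicity and homogeneity, $\lambda(\Omega_n)\to\lambda(\Omega)$, $T(\Omega_n)\to T(\Omega)$ and $|\Omega_n|\to|\Omega|$. So $\Omega$ is optimal. ∎

The constants in (2) are not sharp, but they do not enter Theorem B. Better explicit estimates of $m_1$ and $M_1$ are in [1, Proposition 3.2].

## 5. Proof of Theorem B: the bounds

As in [1, 2], the identity $F_q=F_1\,\tau^{q-1}$ reduces both bounds to Saint-Venant's inequality $\tau(\Omega)\le\tau(B_1)$. We prove it by a version of the classical level-set method (compare [10]).

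Assume $|\Omega|=1$ and let $u\in C_c^\infty(\Omega)$. Put $\mu(t)=|\{|u|>t\}|$, and define $g:\Omega\to[0,1]$ by $g=\mu(|u|)$.

For $0<\sigma<1$, the set $\{g>\sigma\}$ is the nested union of the sets $\Omega\cap\{|u|\le t\}$ with $t\geq 0$ and $\mu(t)>\sigma$. Each of these has measure $1-\mu(t)<1-\sigma$. Hence $|\{g>\sigma\}|\le1-\sigma$, and so

$$\int_\Omega g^{p'/d}\le\int_0^1\sigma^{p'/d}\,d\sigma=\frac d{d+p'}.$$

By Sard's theorem and the isoperimetric inequality,

$$d\omega_d^{1/d}\mu(t)^{1-1/d}\le\mathcal H^{d-1}(\{|u|=t\})\qquad\text{for a.e. }t>0.$$

Multiply by $\mu(t)^{1/d}$ and integrate in $t$. The coarea formula and Hölder's inequality give

$$
d\omega_d^{1/d}\int_\Omega|u|
\ \le\ \int_\Omega g^{1/d}|\nabla u|
\ \le\ \Big(\frac d{d+p'}\Big)^{1/p'}\|\nabla u\|_p. \tag{4}
$$

Now let $\Omega=B_r$ have volume $1$, and take $u=r^{p'}-|x|^{p'}\in W_0^{1,p}(B_r)$. Its level sets are spheres. The function $g=\omega_d|x|^d$ satisfies $|\{g>\sigma\}|=1-\sigma$, and $|\nabla u|^p$ is proportional to $g^{p'/d}$. So equality holds throughout (4), and the ball maximizes $T$ among sets of volume $1$. This completes the proof of Theorem B. ∎

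## Appendix. The thin limit

The definition of $F_1(A,h)$ is motivated by the following limit ([1, Proposition 4.1] and the comment after it). Rescaling to a fixed domain makes the limit monotone, so no derivatives of the profiles need to be estimated.

**Proposition.** *Let $A\subset\mathbb R^{d-1}$ be open with finite measure. Let $h_-\le h_+$ be bounded measurable functions on $A$, and put $h=h_+-h_-$. Suppose that the sets*

$$\Omega_\varepsilon=\{(x,y):x\in A,\ \varepsilon h_-(x)<y<\varepsilon h_+(x)\}$$

*are open and nonempty. Then $F_1(\Omega_\varepsilon)\to F_1(A,h)$ as $\varepsilon\downarrow0$.*

*Proof.* For $u\in C_c^\infty(\Omega_1)$, put $E_\varepsilon(u)=\int(\varepsilon^2|\nabla_xu|^2+u_y^2)^{p/2}$. Rescaling $y$ gives

$$
\varepsilon^p\lambda(\Omega_\varepsilon)=\inf_u\frac{E_\varepsilon(u)}{\int|u|^p},\qquad
\varepsilon^{1-2p}\,T(\Omega_\varepsilon)=\sup_u\frac{(\int|u|)^p}{E_\varepsilon(u)} .
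$$

As $\varepsilon\downarrow0$, we have $E_\varepsilon(u)\downarrow E_0(u)$. Since two infima commute, as do two suprema, these quantities converge to the corresponding extrema $\lambda_0$ and $T_0$ for $E_0$. With $I=(0,1)$, we claim that

$$
\lambda_0=\lambda(I)H^{-p},\qquad T_0=T(I)\Big(\int_Ah^{p'+1}\Big)^{p-1}. \tag{5}
$$

On almost every vertical section, one-dimensional scaling gives

$$
\int|u_y|^p\,dy\ge\frac{\lambda(I)}{H^p}\int|u|^p\,dy,\qquad
\int|u|\,dy\le\Big(T(I)\,h^{2p-1}\int|u_y|^p\,dy\Big)^{1/p}.
$$

Integrate in $x$, using Hölder's inequality for the second estimate. This proves "$\ge$" for $\lambda_0$ and "$\le$" for $T_0$ in (5).

Conversely, let $S\subset\{h>0\}$ be a compact set of positive measure such that $h_\pm|_S$ are continuous. For $0\neq v\in C_c^\infty(I)$, put

$$u(x,y)=h(x)^{p'}\,v\Big(\frac{y-h_-(x)}{h(x)}\Big)\quad\text{for }x\in S,\qquad u=0\quad\text{otherwise}.$$

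Both $u$ and its weak derivative $u_y$ are bounded and compactly supported in $\Omega_1$. Mollification approximates both in $L^p$, so $u$ is admissible for $\lambda_0$ and $T_0$. Moreover,

$$
E_0(u)=\|v'\|_p^p\int_Sh^{p'+1},\qquad
\int|u|=\|v\|_1\int_Sh^{p'+1},\qquad
\int|u|^p=\|v\|_p^p\int_Sh^{p+p'+1}.
$$

Optimizing over $v$ gives

$$\lambda_0\le\lambda(I)\big(\min_Sh\big)^{-p},\qquad T_0\ge T(I)\Big(\int_Sh^{p'+1}\Big)^{p-1}.$$

By Lusin's theorem, $S$ can be chosen inside $\{h>H-\eta\}$ for any $0<\eta<H$. It can also be chosen to fill $\{h>0\}$ up to arbitrarily small measure. This proves (5).

Finally, $|\Omega_\varepsilon|=\varepsilon\int_Ah$, and the classical one-dimensional values $\lambda(I)=\pi_p^p$ and $T(I)=2^{-p}(p'+1)^{1-p}$ have product $\gamma_p$. ∎
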